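\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LP}{\mathcal{L}}
\newenvironment{thm}[1]{\par\medskip\noindent{\bf Theorem #1:}\ \itshape}{\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Duality and intersection numbers for antisymmetric matrix models\\
with an arbitrary invariant weight}
\vskip 8mm
{\bf Abstract}
\end{center}
Br\'ezin and Hikami found a duality between $k$ characteristic polynomials of a
$2N\times2N$ antisymmetric Gaussian matrix in an external source and $N$
characteristic polynomials of a $2k\times2k$ one. We remove the Gaussian
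hypothesis. Every orthogonally invariant weight has a dual which is independent
of both sources, and the same holds for every Dyson index $\beta$. The dual
weight is in general signed. It can be chosen positive for all $k$ exactly when
the Laplace transform of the original weight is an average of products of
Laguerre--P\'olya functions. One non-Gaussian dual pair yields all the
antisymmetric higher Airy models. We express every coefficient of their free
energy, of integer or half-integer genus, through the intersection numbers of
Witten's $p$-spin class.

\section{Introduction}

Intersection numbers on the moduli space of curves are generated by the matrix
Airy integral \cite{W1,K}. Those of $p$-spin curves are generated by its analogue
with a potential of degree $p+1$ \cite{W2,AvM,KMMMZ,FSZ}. These Hermitian
integrals can be reached from a Gaussian model with a tuned source, by a duality
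which exchanges the size of the matrix with the number of characteristic
polynomials \cite{BH1}.

In \cite{BH} Br\'ezin and Hikami proved such a duality for real antisymmetric
Gaussian matrices. It leads to antisymmetric Airy models, whose expansion contains
terms of half-integer genus. The coefficients are called intersection numbers in
\cite{BH} by analogy with the Hermitian case. For $p=3$ the first few are computed
there, along with the series for one marked point; see also \cite{BH2}.

The Gaussian duality is known in wide generality. Desrosiers \cite{D} established
it, with a source, for the Gaussian and chiral Gaussian ensembles at all $\beta>0$
(see also \cite{F1}). The antisymmetric model is one of the chiral cases. Much less
is known for other weights. The review \cite{F2} records that no literal analogue
is available beyond the Gaussian when the spectral parameters are distinct, even
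for Hermitian invariant ensembles without a source. The closest results are of two
kinds. Guhr \cite{G} and Kieburg, Gr\"onqvist and Guhr \cite{KGG} map an invariant
ensemble to a supermatrix integral by transporting its Fourier transform. For a
single determinant, the average over a sum of invariant matrices is a finite free
convolution \cite{MSS,GM}.

In this article we determine all the weights for which the duality holds. Apart
from convergence, invariance is the only hypothesis, and at the level of moments
it is also necessary. We then decide when the dual weight can be a probability
measure, and show which property singles out the Gaussian. Finally we return to
the Airy models. For every odd $p$, every genus and any number of marked points,
we write their coefficients in terms of integrals over $\overline{\mathcal M}_{g,n}$.

\section{Duality relation}

By an \emph{ensemble} $X$ we mean a real measure of total mass one on the
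$2N\times2N$ real antisymmetric matrices. It is \emph{positive} if it is a
probability measure, and \emph{invariant} if it is unchanged by conjugation with
$O(2N)$. An antisymmetric source $A$ is introduced by a shift,
\begin{equation}\label{shift}
\av{F(X)}_A=\av{F(X-A)} .
\end{equation}
For the Gaussian this gives the weight $e^{\frac12\tr X^2+\tr XA}$ of \cite{BH}.
Let $Y$ be an ensemble of $2k\times2k$ matrices with source $\Lambda$. We write
the eigenvalues of $A$, $\Lambda$, $X$, $Y$ as $\pm ia_n$, $\pm i\la_\alpha$,
$\pm i\sqrt{x_n}$, $\pm i\sqrt{y_\alpha}$. We call $Y$ a \emph{dual} of $X$ if
\begin{equation}\label{dual}
\av{\prod_{\alpha=1}^k\det(\la_\alpha-X)}_A=\av{\prod_{n=1}^N\det(a_n-Y)}_\Lambda
\end{equation}
for all $A$ and $\Lambda$.

For a partition $\mu$, let $\mu'$ be its conjugate and $s_\mu$ the Schur
polynomial. We write $\mu\subset k^N$ if $\mu$ has at most $N$ rows and at most
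$k$ columns. Put
\begin{equation}\label{M}
M_\mu(X)=\frac{\av{s_\mu(x)}}{\prod_{(i,j)\in\mu}(N+j-i)(N-\frac12+j-i)} ,
\end{equation}
and define $M_\nu(Y)$ in the same way with $k$ in place of $N$.

\begin{thm}{1}
Let $X$ and $Y$ be invariant ensembles for which $\av{\det(1+X)^k}$ and
$\av{\det(1+Y)^N}$ converge absolutely. The following are equivalent:
\begin{itemize}
\item[(i)] (\ref{dual}) holds for all $A$ and $\Lambda$;
\item[(ii)] (\ref{dual}) holds for $A=0$ and all $\Lambda$;
\item[(iii)] $M_\mu(X)=M_{\mu'}(Y)$ for all $\mu\subset k^N$.
\end{itemize}
Every such $X$ has a dual, whose weight may be taken to be a Gaussian times a
polynomial. Conversely, if an ensemble with finite moments of all orders has a
dual for every $k$, then all its moments are $O(2N)$-invariant.
\end{thm}

The proof is in appendix A. The numbers (\ref{M}) are the coefficients of the
Laplace transform. If $K$ has eigenvalues $\pm i\sqrt{w_n}$, then as a formal series
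\begin{equation}
\Phi_X(w)=\av{e^{\tr XK}}=\sum_\mu M_\mu(X)\,s_\mu(w).
\end{equation}
Thus (iii) says that $\Phi_Y$ is obtained from $\Phi_X$ by the substitution
$p_m\to(-1)^{m-1}p_m$ in the power sums $p_m=\sum w_n^m$, up to Schur functions
outside the rectangle. For the Gaussian, $\Phi_X=e^{p_1}$ is unchanged by this
substitution, and we recover theorem 1 of \cite{BH}.

As a non-Gaussian example, let $X$ be uniformly distributed on the matrices that
are both antisymmetric and orthogonal, so that all $x_n=1$. Then
\begin{equation}\label{MJ}
M_\mu(X)^{-1}=h_\mu\prod_{(i,j)\in\mu}(N-\tfrac12+j-i),
\end{equation}
where $h_\mu$ is the product of the hook lengths. A dual is the Cauchy ensemble
\begin{equation}\label{cauchy}
P(Y)\,dY\ \propto\ \det(1+Y)^{-(N+2k-1)}\,dY .
\end{equation}
Indeed its eigenvalue density is proportional to
$\Delta(y)^2\prod y_\alpha^{-1/2}(1+y_\alpha)^{-(N+2k-1)}$, where $\Delta$ is the
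Vandermonde determinant, so $\av{\det(1+Y)^N}$ converges. Put $l_i=\nu_i+k-i$ and
write $s_\nu\Delta^2=\det[y_\alpha^{l_i}]\det[(1+y_\alpha)^{k-j}]$. Andr\'eief's
identity gives a determinant of beta integrals, from which
\[
\av{s_\nu(y)}\ \propto\ \Delta(l)\prod_i\Gamma(l_i+\tfrac12)\,\Gamma(N+k-\tfrac12-l_i),
\qquad \nu_1\le N .
\]
Dividing by the value at $\nu=\emptyset$ we find
$M_\nu(Y)^{-1}=h_\nu\prod_{(i,j)\in\nu}(N-\frac12+i-j)$. This is (\ref{MJ}) for
$\nu=\mu'$. Weights of the type (\ref{cauchy}) are familiar from the
colour--flavour transformation \cite{Z}.

\section{Arbitrary $\beta$}

Theorem 1 does not depend on the existence of a Harish Chandra formula. Fix
$\theta=\beta/2>0$ and $\gamma>0$. Let $P_\mu$ be the monic Jack polynomials of
parameter $\alpha=1/\theta$. Let $Q_\mu$ be their multiples for which
$\sum P_\mu(u)Q_\mu(w)=\prod(1-u_iw_j)^{-\theta}$ \cite{Mac}. The Bessel function
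of $N$ variables is
\begin{equation}\label{J}
J(u,w)=\sum_\mu\frac{P_\mu(u)Q_\mu(w)}{C_\mu},\qquad
C_\mu=\prod_{(i,j)\in\mu}(c_{ij}+\theta)(c_{ij}+\gamma),
\end{equation}
where $c_{ij}=j-1+\theta(N-i)$. An ensemble is now a symmetric real measure of
mass one on the points $x\in\R_+^N$, with $\R_+=[0,\infty)$. We put
\begin{equation}
M_\mu(X)=\av{Q_\mu(x)}/C_\mu,\qquad
\Phi_X(w)=\av{J(x,w)}=\sum_\mu M_\mu(X)P_\mu(w).
\end{equation}
The source enters through the Dunkl translation $F(u)\mapsto F(u\oplus x)$. This
is the linear operation on symmetric polynomials defined by comparing the
coefficients of $Q_\mu(w)$ in
\begin{equation}\label{transl}
J(u\oplus x,w)=J(u,w)J(x,w).
\end{equation}

For $(\theta,\gamma)=(1,\frac12)$ and $u_n=a_n^2$, the average $\av{F(u\oplus x)}$
is (\ref{shift}); see appendix A. In the same way $(1,\frac32)$ describes the Lie
algebras of $O(2N+1)$ and $Sp(N)$. The values
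$(\frac\beta2,\frac\beta2(N_1-N+1))$ with $\beta=1,2,4$ describe real, complex and
quaternionic $N_1\times N$ matrices.

A tilde will mark the same objects in $k$ variables, with parameters
$(1/\theta,\gamma/\theta)$. Put
\begin{gather}
\Pi(u,v)=\prod_{n=1}^N\prod_{\alpha=1}^k(u_n+v_\alpha),\\
R_\mu(k)=\theta^{2|\mu|}\tilde C_{\mu'}
=\prod_{(i,j)\in\mu}\big(k-j+1+\theta(i-1)\big)\big(k-j+\gamma+\theta(i-1)\big).
\label{R}
\end{gather}

\begin{thm}{2}
Let $X$ be an ensemble in $N$ variables with parameters $(\theta,\gamma)$, and $Y$
one in $k$ variables with parameters $(1/\theta,\gamma/\theta)$. Assume that
$\av{\prod(1+|x_n|)^k}$ and $\av{\prod(1+|y_\alpha|)^N}$ converge absolutely. Then
\begin{equation}\label{dualb}
\av{\Pi(u\oplus x,v)}=\av{\Pi(u,v\oplus y)}
\end{equation}
holds for all $u,v$ if and only if it holds for $u=0$ and all $v$, and if and only if
\begin{equation}\label{cond}
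\av{\tilde P_{\mu'}(y)}=R_\mu(k)\,M_\mu(X)\qquad\text{for all }\mu\subset k^N .
\end{equation}
The same is true for ensembles on $\R^N$ and $\R^k$ when the factors containing
$\gamma$ are deleted from $C_\mu$, $\tilde C_\nu$ and the product $R_\mu(k)$.
\end{thm}

The last statement covers invariant ensembles of real symmetric, Hermitian and
quaternion self-dual matrices. The pair $\Phi_X=e^{p_1}$, $\Phi_Y=e^{\theta p_1}$
gives the chiral Gaussian duality of \cite{D}.

\section{Positivity of the dual weight}

In the Gaussian case both sides of (\ref{dual}) are averages over random matrices.
One would like every positive $X$ to have a positive dual, but this is false. Let
$N\ge2$ and let $X$ have rank two, so that exactly one $x_n$ is nonzero. Then
$M_{(1)}(X)>0$ and $M_{(1,1)}(X)=0$. By (\ref{cond}) a dual has
$\av{\sum y_\alpha}>0$ and $\langle\tilde P_{(2)}(y)\rangle=0$. Since
$\tilde P_{(2)}(y)\ge\sum y_\alpha^2$, it cannot be positive, for any $k$.

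The exact condition involves the Laguerre--P\'olya class $\LP$ of entire functions
\begin{equation}
f(w)=Cw^re^{tw}\prod_j(1+\xi_jw),\qquad
r\in\mathbb Z_{\ge0},\quad C,t,\xi_j\ge0,\quad \sum\xi_j<\infty .
\end{equation}

\begin{thm}{3}
Let $\theta,\gamma>0$ be arbitrary.

(a) A positive ensemble $X$ with finite moments has a positive dual for every $k$
if and only if there is a random $f\in\LP$ such that, as formal series,
\begin{equation}\label{LP}
\Phi_X(w_1,\dots,w_N)=\EE\prod_{n=1}^Nf(w_n).
\end{equation}

(b) Let $X_N$ $(N\ge1)$ and $Y_k$ $(k\ge1)$ be positive ensembles with finite
moments. Then $Y_k$ is dual to $X_N$ for all $N$ and $k$ if and only if there is a
random variable $t\ge0$ with $\Phi_{X_N}=\EE\,e^{tp_1}$ and
$\Phi_{Y_k}=\EE\,e^{\theta tp_1}$ for all $N$ and $k$.
\end{thm}

The proof is in appendix B. By (a), the random matrices with positive duals are
closed under independent sums and under mixtures. Part (b) says what is special
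about the duality of \cite{BH}. If the positive dual weight is not allowed to
depend on $N$, then both ensembles have the moments of a Gaussian with a random
variance.

\section{Higher Airy matrix models}

Let $p\ge3$ be odd and $s=(p+1)/2$. The antisymmetric Airy model of \cite{BH},
with the sign chosen for convergence, is
\begin{equation}\label{airy}
Z(\Lambda)=\int dY\,\exp\Big(-\frac1{p+1}\tr(-Y^2)^s+\tr Y\Lambda\Big).
\end{equation}
All these models arise from the non-Gaussian pair of section 2, with an explicit
source. Both sides of (\ref{dual}) are polynomials in the $a_n$ when $A$ is in
block diagonal form, so complex $a_n$ are allowed.

\begin{thm}{4}
Let $X$ be uniform on the antisymmetric orthogonal $2N\times2N$ matrices. Fix
$0<\epsilon<1$, and put $a_n^{-2}=1-\epsilon e^{2\pi in/s}$ and
$\delta=(\epsilon^sN)^{-1/(p+1)}$. As $N\to\infty$ through multiples of $s$,
\begin{equation}
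\frac{\av{\prod_{\alpha=1}^k\det\big(\frac{\la_\alpha}{N\delta}-X\big)}_A}
{\av{(\det X)^k}_A}\ \longrightarrow\ \frac{Z(\Lambda)}{Z(0)} .
\end{equation}
\end{thm}

To prove this, note that $\prod_{n=1}^s(1+y/a_n^2)=(1+y)^s-(\epsilon y)^s$. Put
$G(Y)=\log\det(1+Y)$ and $B=\Lambda/(N\delta)$. By (\ref{dual}) and (\ref{cauchy})
the numerator is, up to a nonzero factor independent of $\Lambda$,
\begin{equation}
\int dY\prod_\alpha\Big[1-\Big(\frac{\epsilon y_\alpha}{1+y_\alpha}\Big)^s\Big]^{N/s}
e^{N[G(Y)-G(Y+B)]}\,e^{-(2k-1)G(Y+B)} .
\end{equation}
The derivative of $G$ in the direction $B$ is $-\tr[Y(1-Y^2)^{-1}B]$. It is bounded
by a constant times $|B|\min(|Y|,1)$. Also $e^{-(2k-1)G}$ is integrable. Hence the
region $|Y|\ge1$ contributes $O(e^{-cN+C/\delta})$ for some $c,C>0$, which is
smaller than any power of $\delta$. In the region $|Y|\le1$ we replace $Y$ by
$\delta Y$. Since $N\delta^2\to\infty$, the integrand tends to that of
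(\ref{airy}), and it is bounded by $\exp(-c|Y|^{p+1}+C|Y|+C)$. Dominated
convergence gives the theorem.

\section{Intersection numbers from the expansion in inverse powers of Lambda}

Replace the $\la_\alpha$ in (\ref{airy}) by $\la_\alpha^p$, and put
$V(\eta)=\eta^{p+1}/(p+1)$. As shown in \cite{BH}, the Harish Chandra formula
reduces $Z$ to a multiple of
\[
\frac{1}{\Delta(\la^{2p})}\int\prod_\alpha d\eta_\alpha\,\Delta(\eta^2)\,
e^{-\sum_\alpha[V(\eta_\alpha)-\eta_\alpha\la_\alpha^p]/\hbar},\qquad \hbar=\tfrac12 .
\]
We expand about $\eta_\alpha=\la_\alpha$ and divide by the leading term. Define the
formal Gaussian expansions about $\eta=\la$
\begin{equation}\label{phi}
\varphi_j(\la)=\sqrt{\frac{p\la^{p-1}}{2\pi\hbar}}\int d\eta\,\eta^j
e^{-[V(\eta)-V(\la)-(\eta-\la)\la^p]/\hbar}.
\end{equation}
Rescaling $\eta$ by $\la$ shows that $\varphi_j/\la^j$ is a power series in
$\hbar\la^{-p-1}$ with constant term one. The normalized expansion of $Z$ is the
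first of the three ratios
\begin{equation}\label{three}
Z_+=\frac{\det[\varphi_{2j-2}(\la_i)]}{\det[\la_i^{2j-2}]},\qquad
Z_-=\frac{\det[\varphi_{2j-1}(\la_i)]}{\det[\la_i^{2j-1}]},\qquad
Z_H=\frac{\det[\varphi_{j-1}(\la_i)]}{\det[\la_i^{j-1}]} .
\end{equation}
The second is the same model for antisymmetric matrices of odd size, and the third
is the Hermitian model. Each ratio is symmetric, and reduces to the ratio of
smaller size when one $\la_i$ tends to infinity. At each order in $\hbar$ it is
therefore a polynomial in the $q_m=\sum_i\la_i^{-m}$ which does not depend on the
size. Only even $m$ occur in $Z_\pm$. As in \cite{BH}, the genus $g$ of a monomial
$q_{m_1}\cdots q_{m_n}$ is defined by
\begin{equation}\label{genus}
m_1+\dots+m_n=(p+1)(2g-2+n).
\end{equation}
Such a monomial occurs at order $\hbar^{2g-2+n}$, so $2g$ is an integer.

Let $\av{\tau_{d_1,j_1}\cdots\tau_{d_n,j_n}}_g$ be the integral over
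$\overline{\mathcal M}_{g,n}$ of $\prod\psi_i^{d_i}$ against Witten's $p$-spin
class. It vanishes if some $j_i=p-1$. The normalization is
$\av{\tau_{0,a}\tau_{0,b}\tau_{0,c}}_0=\delta_{a+b+c,p-2}$ and
$\av{\tau_{1,0}}_1=(p-1)/24$. For $m_i=pd_i+j_i+1$ with $0\le j_i\le p-1$, put
\begin{equation}\label{bracket}
\{m_1,\dots,m_n\}=(-\hbar)^{2g-2+n}(-p)^{g-1-\sum d_i}
\av{\tau_{d_1,j_1}\cdots\tau_{d_n,j_n}}_g\prod_{i=1}^n\prod_{l=0}^{d_i-1}(lp+j_i+1).
\end{equation}
Here $g$ is given by (\ref{genus}), and the bracket is zero unless $g$ is a
nonnegative integer. Witten's conjecture \cite{W2}, proved in \cite{FSZ}, together
with the identification of the Hermitian model in \cite{AvM,KMMMZ}, states that
\begin{equation}\label{witten}
\log Z_H=\sum_{n\ge1}\frac1{n!}\sum_{m_1,\dots,m_n\ge1}\{m_1,\dots,m_n\}\,q_{m_1}\cdots q_{m_n}.
\end{equation}
Recent accounts are \cite{BCEG,GJYZ}.

We also need disconnected curves. Consider the set partitions of the entries of the
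list $(b_1,\dots,b_\ell,m_2,\dots,m_n)$ in which every block contains at least one
$b_i$. Let $\{b_1,\dots,b_\ell\,|\,m_2,\dots,m_n\}$ be the sum, over these
partitions, of the product of the brackets (\ref{bracket}) of the blocks.

\begin{thm}{5}
Let $p\ge3$ be odd. Let $m_1,\dots,m_n$ be positive even integers, with genus $g$
given by (\ref{genus}). The derivative
$\partial^n\log Z_\pm/\partial q_{m_1}\cdots\partial q_{m_n}$ at $q=0$ equals
\begin{equation}\label{int}
2^{n-1}\{m_1,\dots,m_n\}
\end{equation}
if $g$ is an integer, and
\begin{equation}\label{half}
\pm\frac{2^{n-2}}{m_1}\sum_{\ell\ge2}\frac{2^\ell}{\ell!}
\sum_{\substack{b_1+\dots+b_\ell=m_1\\ b_i>0\ \mathrm{odd}}}
\{b_1,\dots,b_\ell\,|\,m_2,\dots,m_n\}
\end{equation}
if $g$ is a half-integer.
\end{thm}

The proof is in appendix C. With the normalization of the times used in section 4
of \cite{BH}, (\ref{int}) says that the numbers of integer genus are
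$(-1)^{n+g-1-\sum d_i}\,2^{1-2g}$ times Witten's. For $p=3$ and $n=1$ this is the
formula of section 6 of \cite{BH}, except that the prefactor appears there as $2^{-g}$.

The simplest case of (\ref{half}) is the projective plane with two marked points,
for which $m_1+m_2=p+1$. There are $m_1/2$ terms, each with
$\{b_1,b_2,m_2\}=\hbar/p$, so the derivative of $\log Z_+$ is $\hbar/p$.

For $p=3$ the known values $\av{\tau_{0,1}^4}_0=\frac13$ and
$\av{\tau_{1,0}}_1=\frac1{12}$, with the string and dilaton equations, give
\begin{gather*}
\{1,1,2\}=\frac\hbar3,\qquad \{4\}=\frac\hbar{36},\qquad
\{4,4\}=\frac{\hbar^2}{108},\qquad \{1,7\}=\frac{\hbar^2}{27},\\
\{2,2,2,2\}=-\frac{\hbar^2}9,\qquad \{1,1,2,4\}=\frac{\hbar^2}9,\qquad
\{1,1,1,5\}=\frac{2\hbar^2}9 .
\end{gather*}
For instance, at $\hbar=\frac12$ the coefficient of $q_8$, of genus $\frac32$, is
$\frac1{16}\big(4\{1,7\}+\frac83\{1,1,1,5\}\big)=\frac5{432}$. Altogether
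\begin{equation}
\log Z_+=\frac{q_4}{72}+\frac{q_2^2}{12}+\frac{5q_8}{432}+\frac{q_4^2}{432}
+\frac{q_4q_2^2}{36}-\frac{q_2^4}{108}+\cdots ,
\end{equation}
which agrees with the six coefficients obtained by perturbation theory in \cite{BH}.

\section{Conclusion}

The exchange of $N$ and $k$ in an external source follows from invariance alone.
The dual weight is found by conjugating the partitions in the Laplace transform,
for all $\beta$. Positive duals exist for all $k$ precisely for the
Laguerre--P\'olya mixtures (\ref{LP}). Among these, the Gaussian and its scale
mixtures are characterized by having a positive dual independent of $N$. The
coefficients of the antisymmetric Airy models are explicit polynomials in the
$p$-spin intersection numbers.

The curves which appear in (\ref{half}) are orientable and possibly disconnected.
We have not constructed a moduli space of non-orientable spin curves. Formula
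(\ref{half}) gives the values that its intersection theory would have to take in
order to match the matrix model.

\appendix
\section*{Appendix A: derivation of theorems 1 and 2}
\setcounter{section}{1}\setcounter{equation}{0}

For a symmetric function $f$, define an operator $D_f$ on symmetric polynomials in
$u$ by $D_fJ(u,w)=f(w)J(u,w)$. The map $f\mapsto D_f$ is an algebra homomorphism.
From (\ref{J}) and (\ref{transl}),
\begin{equation}\label{taylor}
F(u\oplus x)=\sum_\mu\frac{Q_\mu(x)}{C_\mu}D_{P_\mu}F(u)
=\sum_\mu\frac{P_\mu(x)}{C_\mu}D_{Q_\mu}F(u),\qquad
(D_{Q_\mu}P_\nu)(0)=\delta_{\mu\nu}C_\mu .
\end{equation}
The main step is the identity
\begin{equation}\label{kernel}
D_{p_m}\Pi=(-1)^{m-1}\theta^{2m-1}\tilde D_{p_m}\Pi\qquad(m\ge1),
\end{equation}
in which operators with a tilde act on $v$. The case $m=1$ underlies the Gaussian
proof in \cite{D}. Related identities for commuting families of Calogero--Moser
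operators are in \cite{Mi,HR,SV}. We obtain (\ref{kernel}) by repeated commutators
with the Laplacian, a device which goes back to Heckman \cite{He}.

We use the following standard facts. The first three are in chapter VI of
\cite{Mac}, and the last is in \cite{BF1}.
\begin{itemize}
\item[(J1)] The automorphism $\omega:p_m\mapsto(-1)^{m-1}p_m/\theta$ of the ring of
symmetric functions sends $P_\mu$ to $\tilde Q_{\mu'}$ and $Q_\mu$ to $\tilde P_{\mu'}$.
\item[(J2)] $\prod(1+u_nv_\alpha)=\sum P_\mu(u)\tilde P_{\mu'}(v)$. After inversion
of the $v_\alpha$ this reads $\Pi=\sum_{\mu\subset k^N}P_\mu(u)\tilde P_{\hat\mu}(v)$,
where $\hat\mu_\alpha=N-\mu'_{k+1-\alpha}$.
\item[(J3)] Let $h$ be a symmetric polynomial of degree $m$ with top part $h_0$.
There is a differential operator of order $m$, with principal symbol
$h_0(u_1\xi_1,\dots,u_N\xi_N)$, whose eigenvalue on $P_\mu$ is $h(l_1,\dots,l_N)$,
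where $l_i=\mu_i+\theta(N-i)$. It is a polynomial in the Sekiguchi operators.
\item[(J4)] The series
${}_0F_0(u,w)=\sum P_\mu(u)Q_\mu(w)/\prod_{(i,j)\in\mu}(c_{ij}+\theta)$ satisfies
$E\,{}_0F_0=p_1(w)\,{}_0F_0$, where $E=\sum\partial/\partial u_n$. By the Pieri
rule, $EP_\mu$ is therefore a combination of the $P_\nu$ with $\nu$ equal to $\mu$
less one box.
\end{itemize}

\paragraph{Commutator formula.}
Let $H_m$ be the operator with eigenvalue $\sum_{(i,j)\in\mu}c_{ij}^{m-1}$ on
$P_\mu$. In terms of the Bernoulli polynomial $B_m$, this eigenvalue is
$\frac1m\sum_iB_m(l_i)$ plus a constant. By (J3), $H_m$ has order $m$ and principal
symbol $\frac1m\sum(u_n\xi_n)^m$. Put
\begin{equation}
L=[E,H_2]+\gamma E .
\end{equation}
By (J4), $L$ acts as $E$ does, with an extra factor $c_{ij}+\gamma$ for the box
removed. So $L=S^{-1}ES$, where $SP_\mu=\prod_{(i,j)\in\mu}(c_{ij}+\gamma)P_\mu$.
Since $J=S^{-1}{}_0F_0$, we get $LJ=p_1(w)J$.

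Suppose that two operators in $u$, applied to a kernel, can each be replaced by an
operator in the other set of variables. Then their product can be replaced by the
product in the reverse order. On $J$, the operator $L$ is replaced by
multiplication by $p_1(w)$, and $H_m$ by $H_m$ acting on $w$. Hence
$(\ad L)^mH_m$ is replaced by the $m$-fold commutator
$[\cdots[H_m,p_1],\dots,p_1]$. For an operator of order $m$, this is multiplication
by $m!$ times the principal symbol at $\xi=dp_1=(1,\dots,1)$, that is, by
$(m-1)!\,p_m(w)$. Thus
\begin{equation}\label{comm}
(\ad L)^mH_m=(m-1)!\,D_{p_m}.
\end{equation}

\paragraph{Action on $\Pi$.}
Clearly $E\Pi=\tilde E\Pi$. A box $(i,j)$ of the rectangle lies outside $\mu$
exactly when $(k+1-j,N+1-i)$ lies in $\hat\mu$. The value of $\tilde c$ at the
latter box is $N-i+(j-1)/\theta=c_{ij}/\theta$. By (J2),
\begin{equation}
H_m\Pi=(\mathrm{const}-\theta^{m-1}\tilde H_m)\Pi ,
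\end{equation}
where the constant is the sum of $c_{ij}^{m-1}$ over the rectangle. Reversing
products as before, we find
\begin{gather*}
L\Pi=\big(\theta[\tilde E,\tilde H_2]+\gamma\tilde E\big)\Pi=\theta\tilde L\Pi,\\
\big((\ad L)^mH_m\big)\Pi=(-\theta)^m(-\theta^{m-1})\big((\ad\tilde L)^m\tilde H_m\big)\Pi .
\end{gather*}
With (\ref{comm}) on both sides this is (\ref{kernel}).

\paragraph{Theorem 2.}
The $p_m$ generate the symmetric functions, so (\ref{kernel}) and (J1) give
\begin{equation}
T_\mu:=D_{P_\mu}\Pi=\theta^{2|\mu|}\tilde D_{\tilde Q_{\mu'}}\Pi
\end{equation}
for every partition $\mu$. The first expression vanishes if $\mu$ has more than $N$
rows, and the second if it has more than $k$ columns. By (\ref{taylor}),
\begin{equation}
\Pi(u\oplus x,v)=\sum_{\mu\subset k^N}\frac{Q_\mu(x)}{C_\mu}\,T_\mu(u,v),\qquad
\Pi(u,v\oplus y)=\sum_{\mu\subset k^N}\frac{\tilde P_{\mu'}(y)}{R_\mu(k)}\,T_\mu(u,v).
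\end{equation}
The coefficients have degree at most $k$ in each $x_n$ and at most $N$ in each
$y_\alpha$, so they can be averaged. Hence (\ref{cond}) implies (\ref{dualb}).
By (\ref{taylor}) and (J2), $T_\mu(0,v)$ is a nonzero multiple of
$\tilde P_{\hat\mu}(v)$. These polynomials are linearly independent, so
(\ref{dualb}) at $u=0$ implies (\ref{cond}).

When the factors containing $\gamma$ are deleted, $J={}_0F_0$ and we take $L=E$.
Then $L\Pi=\tilde L\Pi$. The same argument applies, with $\theta^{m-1}$ in
(\ref{kernel}) and $\theta^{|\mu|}$ in place of $\theta^{2|\mu|}$.

\paragraph{Theorem 1.}
By the Harish Chandra formula (appendix B of \cite{BH}), the average of
$e^{\tr gXg^{-1}K}$ over $g\in O(2N)$ is proportional to
$\det[\cosh2\sqrt{x_iw_j}\,]/(\Delta(x)\Delta(w))$. We have
$\cosh2\sqrt{xw}=\sum(xw)^m/(m!(\frac12)_m)$. The Cauchy--Binet formula then
identifies the average with $J(x,w)$ at $(\theta,\gamma)=(1,\frac12)$.

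Averaging over two independent group elements shows that the mean of $J(\cdot,w)$
over the matrices $gXg^{-1}-A$ is $J(x,w)J(u,w)$, with $u_n=a_n^2$. By
(\ref{transl}), the mean of any symmetric polynomial $F$ over these matrices is
$F(u\oplus x)$. Now $\prod_\alpha\det(\la_\alpha-X)=\Pi(x,v)$ with
$v_\alpha=\la_\alpha^2$. Since $\|(1-X)^{-1}\|\le1$, we have
$|\det(\la-X+A)|\le\mathrm{const}\cdot\det(1+X)$, so the averages in (\ref{dual})
converge absolutely. Thus (\ref{dual}) is (\ref{dualb}), and (iii) is (\ref{cond}).

Condition (iii) prescribes the averages of finitely many linearly independent
polynomials $s_{\mu'}(y)$, among them the constant $1$. Their Gram matrix for the
Gaussian weight is invertible. So the Gaussian times a suitable combination of
them is a dual.

For the converse, fix $g\in O(2N)$. For any polynomial $F$, Taylor's formula gives
\[
\av{F(X+B)-F(gXg^{-1}+B)}=\sum_{d\ge1}U_d(\partial)F(B).
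\]
Here $U_d$ is a homogeneous polynomial of degree $d$, which vanishes exactly when
the moments of order $d$ of $X$ and $gXg^{-1}$ agree. The right side of
(\ref{dual}) depends on $A$ only through its eigenvalues. So the expression above
is zero for $F(B)=\prod_\alpha\det(\la_\alpha-B)$. The coefficient of
$\prod\la_\alpha^{2N-2}$ in this $F$ is $\rho(B)^k$, where
$\rho(B)=-\frac12\tr B^2$ is positive definite. Separating degrees in $B$, we get
$U_d(\partial)\rho^k=0$ for all $d$ and $k$. Hence $U_d(\partial)e^{-\rho}=0$, and
a Fourier transform gives $U_d=0$.

\section*{Appendix B: derivation of theorem 3}
\setcounter{section}{2}\setcounter{equation}{0}

We write $f_m$ for the Taylor coefficients of $f$.

\paragraph{Necessity in (a).}
We rescale the eigenvalues and let $k\to\infty$, as in the method of Olshanski and
Vershik \cite{OV}. Given a positive dual in $k$ variables, consider the random
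polynomial $f^{(k)}(w)=\prod_\alpha(1+y_\alpha w/k^2)$. By (J2) and (\ref{cond}),
\begin{equation}\label{conv}
\EE\prod_{n=1}^Nf^{(k)}(w_n)=\sum_{\mu\subset k^N}\frac{R_\mu(k)}{k^{2|\mu|}}M_\mu(X)P_\mu(w)
\ \longrightarrow\ \Phi_X(w)
\end{equation}
coefficient by coefficient. Taking the coefficient of $(w_1\cdots w_N)^m$, we find
constants $K_m\ge1$ with $\EE(f^{(k)}_m)^N\le K_m^N$ for all $k$. Put
\[
\|f\|=\sum_m4^{-m}|f_m|/K_m,\qquad \|f\|_*=\sum_m2^{-m}|f_m|/K_m .
\]
Let $\pi_k$ be the law of $f^{(k)}/\|f^{(k)}\|$, weighted by $\|f^{(k)}\|^N$. It is
a finite measure on the unit sphere of $\|\cdot\|$. Minkowski's inequality gives
$\int\|f\|_*^Nd\pi_k\le2^N$. On the sphere $\|f\|_*\ge1$, and the sets
$\{\|f\|_*\le R\}$ are compact for $\|\cdot\|$. So the $\pi_k$ have bounded mass
and are tight, and a subsequence converges weakly to a measure $\pi$. Each $f_m$ is
bounded and continuous on the sphere, so (\ref{conv}) gives
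$\Phi_X=\int\prod_nf(w_n)\,d\pi$. Multiplying $f$ by a constant, we may normalize
$\pi$ to a probability measure.

Each $f$ in the support of $\pi$ is a nonzero coefficientwise limit of polynomials
with nonnegative coefficients and only negative zeros. Let $r$ be the first index
with $f_r>0$. For the approximating polynomials, $m!f_m$ is log-concave by Newton's
inequalities, and $(r+1)f_{r+1}/f_r$ is eventually bounded by some $K$. Hence
$m!f_m\le r!f_rK^{m-r}$ for $m\ge r$, and the convergence is locally uniform. By
Laguerre's theorem such limits lie in $\LP$ (\cite{Le}, chapter VIII).

\paragraph{Sufficiency in (a).}
If $X=0$ almost surely, take $Y=0$. Otherwise fix $k$. We may assume that
\begin{equation}\label{event}
f_0>0\ \text{ and }\ f_k>0\quad\text{with positive probability.}
\end{equation}
For $N\ge2$ this is automatic, because $\EE f_0^{N-1}f_k=M_{(k)}(X)>0$. For $N=1$
we use in (\ref{LP}) the function $f(w)=\sum(xw)^m/(m!(\gamma)_m)$. It lies in
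$\LP$, since the Bessel function of order $\gamma-1>-1$ has only real zeros.

Put $[t]_\nu=\prod_{(i,j)\in\nu}(t+j-1-(i-1)/\theta)$ and
$\kappa=(\gamma+k-1)/\theta$. Then
$R_\mu(k)=\theta^{2|\mu|}[k/\theta]_{\mu'}[\kappa]_{\mu'}$. We use two known
integrals, valid for all partitions $\nu$ with at most $k$ rows.
\begin{itemize}
\item[(I1)] For $\xi\in\R_+^{K}$ with $K\ge k$, there is a probability measure on
$z\in\R_+^k$ for which the mean of $\tilde P_\nu(z)$ is
$\tilde P_\nu(\xi)[k/\theta]_\nu/[K/\theta]_\nu$. It is the integral over
interlacing sequences of \cite{OO}, iterated $K-k$ times.
\item[(I2)] For $z\in(0,\infty)^k$, the weight
${}_0\tilde F_0(-y,1/z)\,|\Delta(y)|^{2/\theta}\prod y_\alpha^{\gamma/\theta-1}$ is
positive almost everywhere on $\R_+^k$. Once it is normalized, the mean of
$\tilde P_\nu(y)$ is $[\kappa]_\nu\tilde P_\nu(z)$ \cite{BF2,BR}.
\end{itemize}

Let $W$ be the span of the $\tilde P_{\mu'}$ with $\mu\subset k^N$. Let $F\in W$ be
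nonzero and nonnegative on $\R_+^k$. Define $\mathcal T$ by
$\mathcal T\tilde P_\nu=\theta^{2|\nu|}[\kappa]_\nu\tilde P_\nu$. By (I2),
$\mathcal TF>0$ on $(0,\infty)^k$, and so $\mathcal TF\ge0$ on $\R_+^k$.

For $f\in\LP$, expand $\prod_nf(w_n)=\sum b_\mu(f)P_\mu(w)$. Define a linear form
on $W$ by $I_f(\tilde P_{\mu'})=R_\mu(k)b_\mu(f)$. It is homogeneous of degree $N$
in $f$, and continuous in the $f_m$.

Suppose first that $f_0=1$. Then $f$ is a limit of polynomials
$\prod_{j\le K}(1+\xi_jw)$ with $\xi\in\R_+^K$ and $K\to\infty$. For these
polynomials $b_\mu=\tilde P_{\mu'}(\xi)$, by (J2). Apply (I1) to the points
$K\xi/\theta$. Every $\tilde P_\nu(\xi)$ is a fixed polynomial in the coefficients
$e_m(\xi)$, so all the symmetric moments converge. A weak limit along a subsequence
is then a probability measure $\sigma$ on $\R_+^k$ with
\[
I_f(F)=\int\mathcal TF\,d\sigma,\qquad
\int z_1\cdots z_k\,d\sigma=[k/\theta]_{(1^k)}\,f_k .
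\]
Hence $I_f(F)\ge0$. If $f_k>0$, then $\sigma$ charges $(0,\infty)^k$ and
$I_f(F)>0$. By homogeneity and continuity, $I_f(F)\ge0$ for all $f\in\LP$. By
(\ref{event}), the form $I=\EE I_f$ satisfies $I(F)>0$.

Let $\mathcal K\subset W^*$ be the convex cone generated by evaluations at points
of $\R_+^k$. Its closure consists of the forms that are nonnegative on nonnegative
polynomials. Since $I$ is strictly positive on the nonzero ones, it is an interior
point of that closure. In finite dimension such a point belongs to $\mathcal K$.
So $I$ is integration against a positive measure, which we symmetrize. By
(\ref{LP}), $I(\tilde P_{\mu'})=R_\mu(k)M_\mu(X)$. The measure therefore has mass
one and satisfies (\ref{cond}).

\paragraph{Part (b).}
Suppose that all the pairs are dual. By (\ref{cond}), the number
\[
M_\mu=M_\mu(X_N)=\langle\tilde P_{\mu'}(y)\rangle/R_\mu(k)
\]
does not depend on $N$ or $k$, provided that $\mu\subset k^N$. Since
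$C_\mu\sim(\theta N)^{2|\mu|}$ and $R_\mu(k)\sim k^{2|\mu|}$, the limits
\[
I(F)=\lim_{N\to\infty}\av{F\big(x/(\theta N)^2\big)},\qquad
\tilde I(F)=\lim_{k\to\infty}\av{F(y/k^2)}
\]
exist for all symmetric functions $F$, and $I(Q_\mu)=M_\mu=\tilde I(\tilde P_{\mu'})$.
By (J1), $I=\tilde I\circ\omega$. Hence
\[
0\le I(p_2p_1^r)=-\theta^{-r-1}\tilde I(p_2p_1^r)\le0 .
\]
For nonnegative variables, $0\le p_\nu\le p_2p_1^{|\nu|-2}$ unless all parts of
$\nu$ equal one. So $I$ vanishes on all these $p_\nu$. Applying $I$ to the Cauchy
identity gives
\[
\sum_\mu M_\mu P_\mu(w)=\sum_rI\big((\theta p_1)^r\big)\frac{p_1(w)^r}{r!} .
\]
The numbers $I((\theta p_1)^r)$ are limits of moments of nonnegative random
variables, so they are the moments of some $t\ge0$. Thus
$\Phi_{X_N}=\EE\,e^{tp_1}$. By (J1), condition (\ref{cond}) for all $N$ is then
equivalent to $\Phi_{Y_k}=\EE\,e^{\theta tp_1}$. This also proves the converse.

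\section*{Appendix C: derivation of theorem 5}
\setcounter{section}{3}\setcounter{equation}{0}

We split a Hermitian determinant into its even and odd parts. This is a classical
device for even weights (see for instance \cite{EL}). The terms of half-integer
genus come from leaving two variables unpaired.

Let $q$ be the power sums $q_m$ of $\la_1,\dots,\la_k$, and $\hat q$ those of
$\pm\la_1,\dots,\pm\la_k$. Thus $\hat q_m=2q_m$ for even $m$, and $\hat q_m=0$ for
odd $m$. Write $q+[z]$ for the shift $q_m\to q_m+z^{-m}$. We claim that
\begin{multline}\label{bil}
(z+w)\,Z_H(\hat q+[z]+[-w])\\
=w\,Z_+(q+[z])Z_-(q+[w])+z\,Z_+(q+[w])Z_-(q+[z]).
\end{multline}

Consider the numerator of $Z_H$ in (\ref{three}), in the $2k+2$ variables
$z,-w,\pm\la_i$. Write the row $(\varphi_j(\la))_j$ as $e(\la)+o(\la)$, the parts
supported on even and on odd $j$. Since $p+1$ is even,
$\varphi_j(-\la)=(-1)^j\varphi_j(\la)$, so the row at $-\la$ is $e(\la)-o(\la)$.
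Up to a constant factor, we may replace the rows at $\pm\la_i$ by $e(\la_i)$ and
$o(\la_i)$. Now expand in the two remaining rows, $e(z)+o(z)$ and $e(w)-o(w)$.
There are $k+1$ columns of each parity, so only the two mixed terms survive. The
determinant is a constant times
\[
d_+(z)d_-(w)+d_+(w)d_-(z),
\]
where $d_\pm(z)$ is the numerator of $Z_\pm$ in the variables $z,\la_1,\dots,\la_k$.
The same computation applies to the denominator, with the same constant. There the
two terms are in the ratio $w:z$. Dividing gives (\ref{bil}). As $k$ is arbitrary,
(\ref{bil}) holds with the $q_m$ as independent variables, at each order in $\hbar$.

Put $F_\pm=\log Z_\pm$ and $F_H=\log Z_H$. Set $w=z$ in (\ref{bil}) and replace $q$
by $q-[z]$. This gives
\begin{equation}\label{sum}
F_+(q)+F_-(q)=F_H(\hat q).
\end{equation}
Next differentiate (\ref{bil}) in $w$ at $w=-z$. At that point
$\partial_ww^{-m}=mz^{-m-1}$ for even $m$, so
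\[
Z_H(\hat q+2[z])=Z_+Z_-\Big(1+\sum_{m\ \mathrm{even}}mz^{-m}
\frac{\partial(F_+-F_-)}{\partial q_m}\Big),
\]
with the right side evaluated at $q+[z]$. Replace $q$ by $q-[z]$ again and use
(\ref{sum}). We obtain
\begin{equation}\label{diff}
1+\sum_{m\ \mathrm{even}}mz^{-m}\frac{\partial(F_+-F_-)}{\partial q_m}
=\exp\big(F_H(\hat q+2[z]_{\rm odd})-F_H(\hat q)\big),
\end{equation}
where $[z]_{\rm odd}$ shifts only the $q_m$ with odd $m$.

Now write $F_\pm=\frac12(F_++F_-)\pm\frac12(F_+-F_-)$. By (\ref{sum}) and
(\ref{witten}), the derivatives of the first part at $q=0$ are (\ref{int}). They
vanish unless $g$ is an integer.

For the second part, take the coefficient of $z^{-m_1}$ in (\ref{diff}) and
differentiate in $q_{m_2},\dots,q_{m_n}$ at $q=0$. The exponent generates the
brackets with at least one odd entry, with a factor $2$ for every entry. Its
exponential generates their products over set partitions. Dividing by $2m_1$ gives
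(\ref{half}). Since $m_1$ is even and the $b_i$ are odd, $\ell$ is even. The power
of $\hbar$ in a bracket has the parity of its number of entries. So in (\ref{half})
we have $2g-2+n\equiv\ell+n-1\equiv n-1\pmod2$, and this part vanishes unless $g$
is a half-integer. This proves the theorem.

\end{document}
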